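\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\W{\mathcal{W}}
\def\M{\mathbb{M}^+}
\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\Y{\mathbb{Y}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\p{\mathfrak{p}}
\def\one{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Extrapolation without the dual hypothesis]{Extrapolation on function and modular spaces without the dual hypothesis}
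\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary basis of sets, we characterize the quasi-Banach function spaces to which $A_{p_0}$ estimates extrapolate. On an $s$-concave space, boundedness of the maximal operator on the space alone suffices when $p_0>s$, and this range is optimal. For Muckenhoupt bases it suffices for every $p_0$, so Lerner's recent duality theorem holds for all such bases. For cubes we find the sharp form of that theorem, $\|M\|_{\X'}\lesssim\|M\|_{\X}^s$. We also treat modular inequalities and give an application to UMD lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rubio de Francia's theorem \cite{RdF84} turns weighted estimates at one exponent into weighted estimates at all exponents. In the language of \cite{CMP}, one is given a basis $\B$ of subsets of a measure space $(\Sigma,\mu)$, an exponent $p_0\in[1,\infty)$, a non-decreasing function $\Psi:[1,\infty)\to[1,\infty)$, and a family $\F$ of pairs of non-negative measurable functions such that
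\begin{equation}\label{eq:hyp}
\|f\|_{L^{p_0}(w)}\le\Psi([w]_{A_{p_0,\B}})\,\|g\|_{L^{p_0}(w)},\qquad (f,g)\in\F,\quad w\in A_{p_0,\B}.
\end{equation}
The problem is to decide for which function spaces $\X$ this forces
\begin{equation}\label{eq:concl}
\|f\|_{\X}\le C\,\|g\|_{\X},\qquad (f,g)\in\F.
\end{equation}
Cao, Mar\'in, and Martell \cite[Theorem~3.1]{CMM} proved, for every basis, that \eqref{eq:hyp} implies \eqref{eq:concl} when $\X$ is a Banach function space and the maximal operator $M_\B$ satisfies
\begin{equation}\label{eq:both}
M_\B:\X\to\X\qquad\text{and}\qquad M_\B:\X'\to\X'.
\end{equation}
Here $\X'$ is the associate space. They also obtained a modular version \cite[Theorem~4.1]{CMM}, again under two maximal inequalities. Nieraeth \cite{Ni23} extended the theory to off-diagonal and limited range estimates on quasi-Banach spaces, under convexity assumptions which amount to normability in the situation of \eqref{eq:hyp}. A multilinear theory appears in \cite{Cao}.

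More is known when $\B$ consists of the cubes of $\R^n$ and $\X$ is a Banach function space. In that case \eqref{eq:both} is also necessary, by a theorem of Rutsky on the Riesz transforms \cite{Ru}, and it is equivalent to the Fefferman--Stein vector-valued inequality on $\X$, see \cite[Theorem~A]{Ni24} and \cite{SIN}. Moreover, Lerner \cite{Le26} has recently proved a conjecture from \cite{Ni24}: if $\X$ is $s$-concave for some $s<\infty$, then the first condition in \eqref{eq:both} implies the second. His proof is a corona decomposition of a dyadic lattice, so it uses the geometry of cubes, and no rate for $\|M\|_{\X'}$ is stated.

We return to the general setting of \cite{CMM}. Our first result replaces \eqref{eq:both} by a necessary and sufficient condition. Let $A_Bf$ be the average of $f$ on $B$ multiplied by $\one_B$. Theorem~\ref{thm:char} says that, for any basis and any quasi-Banach function space,
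\begin{equation}\label{eq:intro-char}
\begin{array}{c}
\text{\eqref{eq:hyp} implies \eqref{eq:concl} for all $\F$ and $\Psi$ if and only if}\\[4pt]
\displaystyle\Big\|\Big(\sum_j (A_{B_j}f_j)^{p_0}\Big)^{\frac1{p_0}}\Big\|_{\X}\le R\,\Big\|\Big(\sum_j f_j^{p_0}\Big)^{\frac1{p_0}}\Big\|_{\X}
\quad\text{for all }B_j\in\B,\ f_j\ge0,
\end{array}
\end{equation}
with some $R<\infty$. No convexity, normability, or order continuity is assumed.

Our second result removes the hypothesis on $\X'$. By Theorem~\ref{thm:concave}, for any basis,
\begin{equation}\label{eq:intro-concave}
\begin{array}{c}
\text{if $\X$ is $s$-concave, $M_\B:\X\to\X$, and $p_0>s$,}\\[2pt]
\text{then \eqref{eq:hyp} implies \eqref{eq:concl}.}
\end{array}
\end{equation}
Example~\ref{ex:endpoint} shows that this can fail at $p_0=s$. In that example $M_\B$ is unbounded on $\X'$, so \eqref{eq:intro-concave} reaches spaces for which \eqref{eq:both} is false. For Muckenhoupt bases there is no restriction on $p_0$ (Theorem~\ref{thm:Muck}), and for Banach function spaces we get
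\begin{equation}\label{eq:intro-dual}
\X\text{ is $s$-concave and }M_\B:\X\to\X\quad\Longrightarrow\quad M_\B:\X'\to\X'.
\end{equation}
Thus Lerner's theorem holds for every Muckenhoupt basis, including rectangles and Zygmund rectangles.

For cubes, and for balls in a doubling metric measure space, we also find the dependence on the norm of the maximal operator. If $\X$ is $s$-concave, Theorem~\ref{thm:sharp} gives \eqref{eq:concl} with
\begin{equation}\label{eq:intro-sharp}
C\lesssim\Psi\big(c\,\|M_\B\|_{\X}^{\max\{p_0,s\}}\big),
\quad\text{and, for Banach $\X$,}\quad
\|M_\B\|_{\X'}\lesssim\|M_\B\|_{\X}^{s}.
\end{equation}
For cubes, neither exponent can be lowered, whatever $s>1$ and $p_0$ are.

In Section~\ref{sec:modular} we remove the dual hypothesis from the modular theorem of \cite{CMM}. Section~\ref{sec:app} contains applications. In particular, a Banach function space is UMD if and only if it has the Hardy--Littlewood property and finite concavity. We also answer in the negative a question from \cite{Ni24} on whether the remaining hypothesis $M:\X\to\X$ can be weakened to the strong Muckenhoupt condition.

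\section{Preliminaries}

\subsection{Muckenhoupt weights}
Let $(\Sigma,\mu)$ be $\sigma$-finite with $\mu(\Sigma)>0$. We write $\M$ for the measurable functions with values in $[0,\infty]$, identified when they agree a.e., and we put $0\cdot\infty=0$. Norms may take the value $\infty$. A \emph{weight} is a function $w$ with $0<w<\infty$ a.e. A \emph{basis} is a non-empty collection $\B$ of measurable sets of finite positive measure. For $f\in\M$ set
\[
\av{f}_B:=\frac1{\mu(B)}\int_Bf\,d\mu,\qquad A_Bf:=\av f_B\one_B,\qquad M_\B f:=\sup_{B\in\B}A_Bf.
\]
The supremum is taken in the lattice $\M$. It is therefore measurable, and it is attained along a countable subfamily. It agrees a.e.\ with the pointwise supremum for countable bases and for bases of open sets in a second countable space.

For $1\le p<\infty$, the class $A_{p,\B}$ consists of the weights for which
\[
[w]_{A_{p,\B}}:=\sup_{B\in\B}\av w_B\,\av{w^{1-p'}}_B^{p-1}<\infty,
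\]
the last factor being $\|w^{-1}\|_{L^\infty(B)}$ when $p=1$. By the converse of H\"older's inequality,
\begin{equation}\label{eq:Ap}
[w]_{A_{p,\B}}^{1/p}=\sup_{B\in\B}\|A_B\|_{L^p(w)},
\end{equation}
where $\|T\|_\X$ denotes the norm of an operator $T$ on $\X$. For $p>1$ we have $[w^{1-p'}]_{A_{p',\B}}=[w]_{A_{p,\B}}^{p'-1}$.

The basis $\B$ is a \emph{Muckenhoupt basis} if $\|M_\B\|_{L^p(w)}<\infty$ whenever $1<p<\infty$ and $w\in A_{p,\B}$. It is \emph{uniform} if, for each $p$, this norm is bounded by a non-decreasing function of $[w]_{A_{p,\B}}$. Cubes and rectangles with sides parallel to the axes \cite{GR}, and balls in a doubling metric measure space \cite{HK}, form uniform Muckenhoupt bases. The Zygmund rectangles in $\R^3$, with side lengths $a,b,ab$, form a Muckenhoupt basis \cite{FP}. Uniformity will be needed only in Section~\ref{sec:modular}.

\subsection{Quasi-Banach function spaces}

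\begin{definition}
A \emph{quasi-Banach function space} is a space $\X=\{f:\||f|\|_\X<\infty\}$, where $\|\cdot\|_\X:\M\to[0,\infty]$ has the following properties.
\begin{enumerate}
\item[(i)] It is positively homogeneous and vanishes only at $0$.
\item[(ii)] $\|f+g\|_\X\le\kappa(\|f\|_\X+\|g\|_\X)$ for a constant $\kappa\ge1$.
\item[(iii)] If $f_n\uparrow f$ a.e., then $\|f_n\|_\X\uparrow\|f\|_\X$.
\item[(iv)] There is a function $e>0$ a.e.\ with $\|e\|_\X<\infty$.
\end{enumerate}
It is a \emph{Banach function space} if $\kappa=1$.
\end{definition}

Property (iii) includes monotonicity. It gives Fatou's lemma in $\X$ and, with (ii), the bound $\|\sum_{n\ge1}f_n\|_\X\le\sum_{n\ge 1}\kappa^n\|f_n\|_\X$. The associate space is defined by $\|h\|_{\X'}:=\sup\{\int fh\,d\mu:\|f\|_\X\le1\}$. If $\X$ is a Banach function space, so is $\X'$, and $\X''=\X$ isometrically, see \cite{LN}.

The weighted spaces of \cite{CMM} are obtained by taking $\|f\|_\X=\|fu\|_{\X_v}$. Then $\|h\|_{\X'}=\|h\,(uv)^{-1}\|_{\X_v'}$, and the constants $\mathcal N_1$, $\mathcal N_2$ of \cite[Theorem~3.1]{CMM} are upper bounds for $\|M_\B\|_\X$ and $\|M_\B\|_{\X'}$, respectively.

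For $1\le s<\infty$, the space $\X$ is \emph{$s$-concave} with constant $c_s\ge1$ if
\[
\Big(\sum_j\|f_j\|_\X^s\Big)^{\frac1s}\le c_s\Big\|\Big(\sum_jf_j^s\Big)^{\frac1s}\Big\|_\X
\]
for all finite families in $\M$. Applying this to $\lambda_jf_j$, with suitable scalars $\lambda_j$, and using H\"older's inequality, one sees that $\X$ is then $p$-concave with the same constant for $s\le p<\infty$. Hence every random element $Z$ of $\M$ which takes finitely many values satisfies
\begin{equation}\label{eq:conc}
\big(\E\|Z\|_\X^p\big)^{\frac1p}\le c_s\big\|(\E Z^p)^{\frac1p}\big\|_\X,\qquad s\le p<\infty.
\end{equation}

We call $T:\M\to\M$ \emph{admissible} if it is positively homogeneous and $Tf_n\uparrow Tf$ whenever $f_n\uparrow f$. Both $A_B$ and $M_\B$ are admissible. For a family $\Gamma$ of admissible operators and $1\le p\le\infty$, let $R_p(\Gamma;\X)$ be the least $R\in[0,\infty]$ such that
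\[
\Big\|\Big(\sum_j(T_jf_j)^p\Big)^{\frac1p}\Big\|_\X\le R\,\Big\|\Big(\sum_jf_j^p\Big)^{\frac1p}\Big\|_\X
\]
for all finite families $T_j\in\Gamma$, $0\le f_j\in\X$. Repetitions are allowed, and sums become maxima when $p=\infty$. We abbreviate
\[
R_p(\X):=R_p(\{A_B\}_{B\in\B};\X).
\]
Since $A_B$ is a non-zero idempotent, $R_p(\X)\ge1$.

\begin{lemma}\label{lem:R}
Let $\B$ be a basis and $\X$ a quasi-Banach function space.
\begin{enumerate}
\item[(a)] $R_\infty(\X)=\|M_\B\|_\X$.
\item[(b)] If $\X$ is a Banach function space, then $R_1(\X)=\|M_\B\|_{\X'}$.
\item[(c)] If $1\le p_1<p<p_2\le\infty$ and $\frac1p=\frac{1-\theta}{p_1}+\frac\theta{p_2}$, then
$R_p(\X)\le\kappa\,R_{p_1}(\X)^{1-\theta}R_{p_2}(\X)^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\max_jA_{B_j}f_j\le M_\B(\max_jf_j)$ and that $M_\B f$ is an increasing limit of finite maxima of averages.

For (b), we have $\int h\sum_jA_{B_j}f_j\,d\mu\le\int M_\B h\sum_jf_j\,d\mu$, so $R_1(\X)\le\|M_\B\|_{\X'}$. Conversely, write $\max_jA_{B_j}h=\sum_j\one_{E_j}A_{B_j}h$ with disjoint sets $E_j$. Then
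\[
\int f\max_jA_{B_j}h\,d\mu=\int h\sum_jA_{B_j}(f\one_{E_j})\,d\mu\le R_1(\X)\|f\|_\X\|h\|_{\X'}.
\]

For (c), let $F=(\sum_jf_j^p)^{1/p}$ and $f_{j,i}=F\,(f_j/F)^{p/p_i}$, read as $F$ if $p_i=\infty$ and as $0$ where $F=0$. Then $f_j=f_{j,1}^{1-\theta}f_{j,2}^\theta$ and $\|(f_{j,i})_j\|_{\ell^{p_i}}=F$. Apply H\"older's inequality to the averages and to the sum. Then use $\|a^{1-\theta}b^\theta\|_\X\le\kappa\|a\|_\X^{1-\theta}\|b\|_\X^\theta$, which follows by homogeneity from $a^{1-\theta}b^\theta\le(1-\theta)a+\theta b$.
\end{proof}

\subsection{Modular spaces}
Let $\Phi$ be a Young function satisfying the $\Delta_2$ condition, and let
\[
I_\Phi:=\lim_{\lambda\to\infty}\frac1{\log\lambda}\log\sup_{t>0}\frac{\Phi(\lambda t)}{\Phi(t)}\in[1,\infty)
\]
be its upper dilation index. For every $s>I_\Phi$ there is $L\ge1$ with
\begin{equation}\label{eq:Phi}
\Phi(\lambda t)\le L\lambda^s\Phi(t),\qquad\lambda\ge1,\ t>0.
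\end{equation}
Given weights $u,v$ and $\varepsilon>0$, put
\begin{equation}\label{eq:rho}
\rho(f):=\int_\Sigma\Phi(fu)\,v\,d\mu,\qquad\|f\|_{\X_\varepsilon}:=\inf\{\lambda>0:\rho(f/\lambda)\le\varepsilon\}.
\end{equation}
Each $\X_\varepsilon$ is a Banach function space, and $\|f\|_{\X_\varepsilon}\le1$ if and only if $\rho(f)\le\varepsilon$.

\begin{lemma}\label{lem:Orlicz}
Under \eqref{eq:Phi}, every $\X_\varepsilon$ is $s$-concave with constant $1+L$.
\end{lemma}

\begin{proof}
Let $f_j\in\X_\varepsilon$ be non-zero and $0<\lambda_j<\|f_j\|_{\X_\varepsilon}$. Put $F=(\sum_jf_j^s)^{1/s}$ and $\lambda=(\sum_j\lambda_j^s)^{1/s}$. By \eqref{eq:Phi}, $\Phi(y)\le(1+L(y/z)^s)\Phi(z)$ for $y\ge0$ and $z>0$. Taking $y=f_ju/\lambda_j$ and $z=Fu/\lambda$, we get
\[
\varepsilon<\sum_j(\lambda_j/\lambda)^s\rho(f_j/\lambda_j)\le(1+L)\rho(F/\lambda)\le\rho\big((1+L)F/\lambda\big).
\]
Hence $\lambda\le(1+L)\|F\|_{\X_\varepsilon}$.
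\end{proof}

\section{Extrapolation on quasi-Banach function spaces}

\begin{theorem}\label{thm:char}
Let $\B$ be a basis, let $\X$ be a quasi-Banach function space, and let $1\le p_0<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $R_{p_0}(\X)<\infty$.
\item[(b)] Whenever $\F$ and $\Psi$ satisfy \eqref{eq:hyp}, inequality \eqref{eq:concl} holds for some $C<\infty$.
\item[(c)] The same is true when $\Psi([w]_{A_{p_0,\B}})$ in \eqref{eq:hyp} is replaced by an arbitrary finite constant $C_w$ depending on $w$.
\end{enumerate}
In {\rm(b)} one may take
\begin{equation}\label{eq:const}
C=2\kappa^2\,\Psi\big((2\kappa R_{p_0}(\X))^{p_0}\big).
\end{equation}
Conversely, for $\Psi(t)=t^{1/p_0}$ there is a family $\F$ whose best constant is $R_{p_0}(\X)$.
\end{theorem}

When these conditions hold, we say that $\X$ \emph{admits extrapolation from $A_{p_0,\B}$}.

\begin{remark}
For Banach function spaces, Lemma~\ref{lem:R} gives
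\[
R_{p_0}(\X)^{p_0}\le\|M_\B\|_\X^{p_0-1}\|M_\B\|_{\X'}.
\]
So Theorem~\ref{thm:char} contains parts (a) and (b) of \cite[Theorem~3.1]{CMM}. The $\ell^{p_0}$-valued inequalities stated there follow as usual, because \eqref{eq:hyp} passes to $\ell^{p_0}$ sums of pairs.
\end{remark}

The theorem is a special case of a statement about arbitrary admissible operators.

\begin{proposition}\label{prop:weights}
Let $1\le p<\infty$, and let $\Gamma$ be a family of admissible operators with $0<R:=R_p(\Gamma;\X)<\infty$. Let $\W$ be the set of weights $w$ such that $\|T\|_{L^p(w)}\le2\kappa R$ for all $T\in\Gamma$.
\begin{enumerate}
\item[(a)] If $G\in\X$ and $G>0$ a.e., then $\W_G:=\{w\in\W:\|G\|_{L^p(w)}\le1\}$ is not empty, and
\begin{equation}\label{eq:rep}
\|f\|_\X\le2\kappa\,\|G\|_\X\sup_{w\in\W_G}\|f\|_{L^p(w)},\qquad f\in\M.
\end{equation}
\item[(b)] Suppose that for each $w\in\W$ there is $C_w<\infty$ with $\|f\|_{L^p(w)}\le C_w\|g\|_{L^p(w)}$ for all $(f,g)\in\F$. Then \eqref{eq:concl} holds for some $C<\infty$. If $C_w\le C_0$ for all $w\in\W$, one may take $C=2\kappa^2C_0$.
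\end{enumerate}
\end{proposition}

The passage from vector-valued to weighted inequalities goes back to Maurey and Rubio de Francia, under $p$-convexity or $p$-concavity, see \cite[Chapter~VI]{GR}. The closest predecessor of Proposition~\ref{prop:weights} is a theorem of Kalton, Lorist, and Weis \cite[Section~2.3]{KLW}, which treats $p=2$ and linear operators on an order continuous Banach function space. It was applied to averages over cubes in \cite{Ni24}.

\begin{proof}[Proof of Theorem~\ref{thm:char}, given Proposition~\ref{prop:weights}]
Assume (a), and take $\Gamma=\{A_B\}_{B\in\B}$ and $p=p_0$. By \eqref{eq:Ap}, $\W$ consists of the weights with $[w]_{A_{p_0,\B}}\le(2\kappa R_{p_0}(\X))^{p_0}$. Part (b) of the proposition gives (c) and \eqref{eq:const}. Clearly (c) implies (b). Finally, by \eqref{eq:Ap} the pairs
\begin{equation}\label{eq:pairs}
\Big(\Big(\sum_j(A_{B_j}f_j)^{q}\Big)^{\frac1q},\ \Big(\sum_jf_j^{q}\Big)^{\frac1q}\Big)
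\end{equation}
with $q=p_0$ satisfy \eqref{eq:hyp} with $\Psi(t)=t^{1/p_0}$. Their best constant in \eqref{eq:concl} is $R_{p_0}(\X)$ by definition. So (b) implies (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Fix $G$ as in (a) and let $\Lambda=2\kappa R$. Since $\X$ need not be locally convex, we apply duality to an auxiliary functional on the real space $L^\infty=L^\infty(\Sigma,\mu)$. Let $\mathcal C\subset L^\infty$ be the set of finite sums
\begin{equation}\label{eq:cone}
c=\sum_j\frac{a_j^p-\Lambda^pb_j^p}{G^p},\qquad a_j,b_j\ge0,\quad\frac{a_j}G,\frac{b_j}G\in L^\infty,\quad a_j\le T_jb_j,\quad T_j\in\Gamma.
\end{equation}
This is a convex cone containing $0$. Define
\[
N(F):=\inf\{t\ge0:\ F\le t+c\text{ for some }c\in\mathcal C\},\qquad F\in L^\infty.
\]
The functional $N$ is finite, monotone, subadditive, and positively homogeneous. It vanishes on $\mathcal C$, and $N(1)\le1$.

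\smallskip
\emph{Step 1. For $F\in L^\infty_+$ we have $\|GF^{1/p}\|_\X\le2\kappa\|G\|_\X N(F)^{1/p}$.}

Suppose that $F\le t+c$ with $c$ as in \eqref{eq:cone}. The functions $\alpha=(\sum_ja_j^p)^{1/p}$ and $\beta=(\sum_jb_j^p)^{1/p}$ lie in $\X$, and $\|\alpha\|_\X\le R\|\beta\|_\X$. Moreover,
\[
G^pF+\Lambda^p\beta^p\le tG^p+\alpha^p.
\]
Thus the finite number $S=\|(tG^p+\alpha^p)^{1/p}\|_\X$ dominates both $\|GF^{1/p}\|_\X$ and $\Lambda\|\beta\|_\X$. Consequently
\[
S\le\kappa\big(t^{1/p}\|G\|_\X+R\|\beta\|_\X\big)\le\kappa\,t^{1/p}\|G\|_\X+\tfrac12S,
\]
and Step 1 follows.

\smallskip
\emph{Step 2. Let $\mathcal H$ be the set of $h\in L^1_+(\mu)$ such that $\int Fh\,d\mu\le N(F)$ for all $F\in L^\infty_+$. Then $\mathcal H$ contains weights, and}
\begin{equation}\label{eq:H}
\|GF^{1/p}\|_\X^p\le(2\kappa\|G\|_\X)^p\sup\Big\{\int Fh\,d\mu:\ h\in\mathcal H,\ h>0\text{ a.e.}\Big\},\quad F\in L^\infty_+.
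\end{equation}

We argue as in the bipolar theorem of \cite{BrS}. Fix a probability measure $\nu$ equivalent to $\mu$. Let $D=\{F\in L^\infty_+:N(F)\le1\}$, and let $\overline D$ be its closure in $L^1(\nu)$. By Step 1 and Fatou's lemma, $\|GF^{1/p}\|_\X\le2\kappa\|G\|_\X$ for $F\in\overline D$. If $F_0\in L^\infty_+\setminus\overline D$, then, since $D$ is convex and contains $0$, there is $\ell\in L^\infty$ with
\[
\sup_{F\in D}\int F\ell\,d\nu\le1<\int F_0\,\ell\,d\nu.
\]
As $F\one_{\{\ell>0\}}\in D$ for $F\in D$, the same inequalities hold for $\ell_+$. Therefore $h=\ell_+\,d\nu/d\mu$ belongs to $\mathcal H$ and $\int F_0h\,d\mu>1$. By homogeneity, this proves \eqref{eq:H} with the supremum over all of $\mathcal H$.

In particular, each set of positive measure meets $\{h>0\}$ in positive measure for some $h\in\mathcal H$. Since $\mathcal H$ is closed under countable convex combinations, some $h_0\in\mathcal H$ maximizes $\nu(\{h>0\})$, and necessarily $h_0>0$ a.e. Replacing $h$ by $(1-\delta)h+\delta h_0$ and letting $\delta\to0$ gives \eqref{eq:H}.

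\smallskip
\emph{Step 3. For each weight $h\in\mathcal H$ there is $w\in\W_G$ with $h\le G^pw$.}

Set
\[
N_h(F):=\inf_{H\in L^\infty_+}\Big\{N(F+H)-\int Hh\,d\mu\Big\},\qquad F\in L^\infty.
\]
Since $\int Hh\,d\mu\le N(H)\le N(F+H)+N(-F)$, the functional $N_h$ is real-valued. It is sublinear, $N_h\le N$, and $N_h(-F)\le-\int Fh\,d\mu$ for $F\ge0$. The Hahn--Banach theorem gives a linear functional $\phi\le N_h$. Thus
\[
\phi(F)\ge\int Fh\,d\mu\ \text{ for }F\ge0,\qquad\phi(1)\le1,\qquad\phi\le0\ \text{ on }\mathcal C.
\]
By the Yosida--Hewitt decomposition \cite{YH}, a positive functional on $L^\infty$ has the form $\phi(F)=\int F\omega\,d\mu+\phi_0(F)$, where $\omega\in L^1_+(\mu)$, $\phi_0\ge0$, and $\phi_0(\one_{E_n})=0$ for some sets $E_n\uparrow\Sigma$. Testing on subsets of $E_n$ shows that $\omega\ge h$. Hence $w:=\omega/G^p$ is a weight, and $\int G^pw\,d\mu\le\phi(1)\le1$.

Given $T\in\Gamma$ and $b\in\M$, let $b_n=\min\{b,nG\}\one_{E_n}$ and $a_n=\min\{Tb_n,nG\}$. Then
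\[
\int a_n^pw\,d\mu\le\phi(a_n^p/G^p)\le\Lambda^p\phi(b_n^p/G^p)=\Lambda^p\int b_n^pw\,d\mu.
\]
Since $b_n\uparrow b$ and $a_n\uparrow Tb$, we conclude that $w\in\W$.

\smallskip
Part (a) follows from Steps 2 and 3, applied to $F=\min\{f/G,n\}^p$, on letting $n\to\infty$.

We turn to (b). Suppose first that $C_w\le C_0$. For $(f,g)\in\F$ with $g\in\X$, take $G=g+\delta e$. Then $\|f\|_{L^p(w)}\le C_0$ for all $w\in\W_G$, and \eqref{eq:rep} yields $\|f\|_\X\le2\kappa^2C_0(\|g\|_\X+\delta\|e\|_\X)$. Now let $\delta\to0$.

In general, suppose that no constant works in \eqref{eq:concl}. Then there are positive multiples $(f_n,g_n)$ of pairs in $\F$ with $\|g_n\|_\X\le(4\kappa)^{-n}$ and $\|f_n\|_\X\ge n$. Let
\[
G=e+\sum_{n\ge1}2^ng_n\in\X,\qquad f=\sum_{n\ge1}f_n\notin\X.
\]
For $w\in\W_G$ we have $\|f_n\|_{L^p(w)}\le2^{-n}C_w$, so $f\in L^p(w)$. On the other hand, \eqref{eq:rep} provides $w_k\in\W_G$ with $\int f^pw_k\,d\mu\ge2^k$. The weight $w=\sum_{k\ge1}2^{-k}w_k$ lies in $\W_G$ and $f\notin L^p(w)$, a contradiction.
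\end{proof}

\begin{remark}
Limited range extrapolation is characterized in the same way. Let $1\le\p_-\le p_0\le\p_+\le\infty$ with $p_0<\infty$. Let $\Gamma$ consist of the operators $f\mapsto\av{f^{\p_-}}_B^{1/\p_-}\varphi$, where $B\in\B$ and $\varphi\ge0$ is supported in $B$ with normalized $L^{\p_+}(B)$ norm at most $1$. By H\"older's inequality and its converse, $\sup_{T\in\Gamma}\|T\|_{L^{p_0}(w)}^{p_0}$ lies between the maximum and the product of $[w]_{A_{p_0/\p_-,\B}}$ and $[w]_{RH_{(\p_+/p_0)',\B}}$. So estimates for $A_{p_0/\p_-,\B}\cap RH_{(\p_+/p_0)',\B}$ extrapolate to $\X$ if and only if $R_{p_0}(\Gamma;\X)<\infty$.
\end{remark}

\section{Extrapolation on concave function spaces}

We first consider arbitrary bases.

\begin{theorem}\label{thm:concave}
Let $\B$ be a basis. Let $\X$ be an $s$-concave quasi-Banach function space, $1\le s<\infty$, on which $M_\B$ is bounded. Then $\X$ admits extrapolation from $A_{p_0,\B}$ for every $p_0\in(s,\infty)$. More precisely, \eqref{eq:hyp} implies
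\[
\|f\|_\X\le2\kappa^2\,\Psi\big(c\,\|M_\B\|_\X^{p_0}\big)\,\|g\|_\X,\qquad(f,g)\in\F,
\]
where $c$ depends only on $s$, $p_0$, $\kappa$, and $c_s$.
\end{theorem}

This follows at once from Theorem~\ref{thm:char}, Lemma~\ref{lem:R}(a), and the next result.

\begin{proposition}\label{prop:random}
Let $\X$ be $s$-concave and $1\le s<q<\infty$. For every family $\Gamma$ of admissible operators,
\[
R_q(\Gamma;\X)\le2\kappa c_s\big(1+s\log(2\kappa c_s)\big)\Big(\frac q{q-s}\Big)^{\frac1s}R_\infty(\Gamma;\X).
\]
\end{proposition}

The proof imitates an $\ell^q$ norm by a maximum with independent heavy-tailed coefficients. This is a discrete form of the classical max-stable laws. It plays the role that stable laws play in factorization theory, cf.\ \cite{Pi}.

\begin{proof}
Assume that $K:=R_\infty(\Gamma;\X)<\infty$. Fix $T_1,\dots,T_n\in\Gamma$ and $0\le f_1,\dots,f_n\in\X$, and write
\[
a_j=T_jf_j,\qquad F=\Big(\sum_jf_j^q\Big)^{\frac1q},\qquad U=\Big(\sum_ja_j^q\Big)^{\frac1q}.
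\]
Note that $U\le n\max_ja_j\in\X$. Let $\xi_1,\dots,\xi_n$ be independent and uniformly distributed on $\{(n/\ell)^{1/q}:1\le\ell\le n\}$. Then
\begin{equation}\label{eq:tail}
\min\{1,\,t^{-q}-1/n\}\le\PP(\xi_j\ge t)\le t^{-q},\qquad t>0.
\end{equation}

At a point where $0<F<\infty$, the upper bound in \eqref{eq:tail} gives $\PP(\max_j\xi_jf_j\ge tF)\le t^{-q}$. Integrating, we obtain
\begin{equation}\label{eq:upper}
\E\big(\max_j\xi_jf_j\big)^s\le\frac q{q-s}\,F^s\quad\text{a.e.}
\end{equation}

Let $\lambda=1+s\log(2\kappa c_s)$, and consider the random set $\Omega=\{x:\lambda\max_j\xi_ja_j(x)<U(x)\}$. Fix $x$ with $0<U(x)<\infty$ and put $\pi_j=\PP(\lambda\xi_ja_j(x)\ge U(x))$. By the lower bound in \eqref{eq:tail}, either some $\pi_j$ equals $1$ or $\sum_j\pi_j\ge\lambda^q-1\ge\lambda-1$. In both cases
\begin{equation}\label{eq:lower}
\PP(x\in\Omega)=\prod_j(1-\pi_j)\le\exp(1-\lambda)=(2\kappa c_s)^{-s}.
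\end{equation}

We have $U\le\lambda\max_jT_j(\xi_jf_j)+U\one_\Omega$. So, for every value of the $\xi_j$,
\[
\|U\|_\X\le\kappa\lambda K\big\|\max_j\xi_jf_j\big\|_\X+\kappa\|U\one_\Omega\|_\X.
\]
Take $L^s(\PP)$ norms and use \eqref{eq:conc}, \eqref{eq:upper}, and \eqref{eq:lower}. This gives
\[
\|U\|_\X\le\kappa\lambda Kc_s\Big(\frac q{q-s}\Big)^{\frac1s}\|F\|_\X+\frac12\|U\|_\X,
\]
and the last term can be absorbed.
\end{proof}

The range $p_0>s$ cannot be enlarged, even for the spaces considered in \cite{CMM}.

\begin{example}\label{ex:endpoint}
For each $1<s<\infty$ we construct a countable basis and an $s$-concave Banach function space on which $M_\B$ is bounded, but which admits extrapolation from $A_{p_0,\B}$ only when $p_0>s$.

Let $n_k=2^{k^2}$ for $k\ge1$, and choose disjoint intervals $Y_k\subset(0,\infty)$ with $|Y_k|=2^{-k}/n_k$. In $Y_k$, with normalized Lebesgue measure, choose independent events $E_{k,i}$, $1\le i\le n_k$, of probability $2^{-k}$. For $i\ge1$ put
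\[
I_i=[-i,-i+1),\qquad B_i=I_i\cup\bigcup_{k:\,n_k\ge i}E_{k,i},
\]
so that $1\le|B_i|\le2$. Let $\B=\{B_i\}_{i\ge1}$ and $\Sigma=\bigcup_iB_i$, with Lebesgue measure. Extending functions by zero, define
\[
\|f\|_\X:=\|f\|_{L^s(-\infty,0)}+\sum_{k\ge1}\frac{2^{k/s}}k\av f_{Y_k}.
\]
This is a weighted version of $L^s\oplus L^1$, and it is $s$-concave by Minkowski's inequality.

To bound $M_\B$, let $a_i=\av f_{B_i}$. Then
\[
\|a\|_{\ell^s}\le\|f\|_{L^s(-\infty,0)}+\sum_kn_k\int_{Y_k}f\le\|f\|_\X.
\]
On $I_i$ we have $M_\B f=a_i$. Let $a^*$ be the decreasing rearrangement of $a$, and let $\bar a_m=\frac1m\sum_{i\le m}a_i^*$. On $Y_k$, the function $M_\B f$ is at most $a^*_{2^k}$ plus the sum of $a_i\one_{E_{k,i}}$ over the $2^k$ largest coefficients. Hence $\av{M_\B f}_{Y_k}\le2\bar a_{2^k}$. The inequalities of H\"older and Hardy give
\[
\sum_k\frac{2^{k/s}}k\av{M_\B f}_{Y_k}\le2\Big(\sum_kk^{-s'}\Big)^{\frac1{s'}}\Big(2\sum_m\bar a_m^{\,s}\Big)^{\frac1s}\le C_s\|a\|_{\ell^s}.
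\]
So $M_\B$ is bounded on $\X$.

Now take $f_i=\one_{I_i}$ for $1\le i\le2^m$. Then $\|(\sum_if_i^s)^{1/s}\|_\X=2^{m/s}$ and $A_{B_i}f_i\ge\frac12\one_{B_i}$. If $\sqrt m\le k\le m$, then $S=\sum_{i\le2^m}\one_{E_{k,i}}$ is binomial on $Y_k$ with mean $2^{m-k}\ge1$. By the Paley--Zygmund inequality, $S\ge2^{m-k-1}$ with probability at least $1/8$, so $\av{S^{1/s}}_{Y_k}\ge2^{(m-k)/s}/16$. Therefore
\[
R_s(\X)\ge\frac1{32}\sum_{\sqrt m\le k\le m}\frac1k\longrightarrow\infty\qquad\text{as }m\to\infty.
\]
By Lemma~\ref{lem:R}, $R_p(\X)=\infty$ for all $1\le p\le s$, and $M_\B$ is unbounded on $\X'$.
\end{example}

For Muckenhoupt bases the exponent plays no role.

\begin{theorem}\label{thm:Muck}
Let $\B$ be a Muckenhoupt basis and $\X$ a quasi-Banach function space. The following are equivalent.
\begin{enumerate}
\item[(a)] $\X$ admits extrapolation from $A_{p_0,\B}$ for some $p_0\in(1,\infty)$.
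\item[(b)] $R_q(\X)<\infty$ for all $q\in[1,\infty]$. In particular, $\X$ admits extrapolation from $A_{p_0,\B}$ for all $p_0\in[1,\infty)$.
\item[(c)] $R_1(\X)$ and $R_\infty(\X)$ are finite. For Banach function spaces this is \eqref{eq:both}.
\item[(d)] $R_q(\{M_\B\};\X)<\infty$ for some, equivalently for all, $q\in(1,\infty)$.
\end{enumerate}
If $\X$ is $s$-concave for some $s<\infty$, these conditions are also equivalent to
\begin{enumerate}
\item[(e)] $M_\B$ is bounded on $\X$.
\end{enumerate}
Under {\rm(a)}, if $\F$ satisfies \eqref{eq:hyp} for some $p_0\in[1,\infty)$, then for every $q\in(1,\infty)$
\begin{equation}\label{eq:vv}
\Big\|\Big(\sum_jf_j^q\Big)^{\frac1q}\Big\|_\X\le C\,\Big\|\Big(\sum_jg_j^q\Big)^{\frac1q}\Big\|_\X,\qquad\{(f_j,g_j)\}_j\subset\F.
\end{equation}
\end{theorem}

\begin{proof}
For $1<p<\infty$ and $w\in A_{p,\B}$, the operator $M_\B$ is bounded on $L^p(w)$ and on its associate space $L^{p'}(w^{1-p'})$. By Lemma~\ref{lem:R},
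\begin{equation}\label{eq:Lp}
R_q(L^p(w))\le\|M_\B\|_{L^p(w)}^{1/q'}\,\|M_\B\|_{L^{p'}(w^{1-p'})}^{1/q}<\infty,\qquad1\le q\le\infty.
\end{equation}
Assume (a). By \eqref{eq:Lp} with $p=p_0$, Theorem~\ref{thm:char}(c) applies to the pairs \eqref{eq:pairs} for every $q\in[1,\infty]$. This proves (b). Clearly (b) implies (c), and (c) implies (a) by Lemma~\ref{lem:R}(c).

Assume (b), and let $1<q<\infty$. Since $R_q(\{M_\B\};L^q(w))=\|M_\B\|_{L^q(w)}<\infty$ for $w\in A_{q,\B}$, Theorem~\ref{thm:char}(c) at the exponent $q$ gives $R_q(\{M_\B\};\X)<\infty$. Conversely, $R_q(\X)\le R_q(\{M_\B\};\X)$, so (d) for a single $q$ implies (a).

Condition (c) contains (e), and for $s$-concave spaces (e) implies (a) by Theorem~\ref{thm:concave}.

Finally, let $\F$ satisfy \eqref{eq:hyp}, and let $w\in A_{q,\B}$. By \eqref{eq:Lp}, the space $L^q(w)$ admits extrapolation from $A_{p_0,\B}$. Thus $\|f\|_{L^q(w)}\le C_w\|g\|_{L^q(w)}$ on $\F$, and the same holds for $\ell^q$ sums of pairs. Now \eqref{eq:vv} follows from (b) and Theorem~\ref{thm:char}(c).
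\end{proof}

We turn to sharp constants. A basis is \emph{nested} if any two of its members are disjoint or one contains the other. We say that $\B$ is \emph{of dyadic type} if there are nested bases $\D_1,\dots,\D_m$ and $\gamma\ge1$ with the following property: each member of $\B$ lies in a member of $\bigcup_i\D_i$ of at most $\gamma$ times its measure, and vice versa. Cubes in $\R^n$ and balls in a doubling metric measure space are of dyadic type, by the existence of adjacent dyadic systems \cite{HK}.

\begin{theorem}\label{thm:sharp}
Let $\B$ be of dyadic type. Let $\X$ be an $s$-concave quasi-Banach function space, $1\le s<\infty$, with $K:=\|M_\B\|_\X<\infty$. Then
\begin{equation}\label{eq:sharp}
R_p(\X)\le C\,K^{\max\{1,\,s/p\}},\qquad1\le p<\infty,
\end{equation}
with $C=C(s,\kappa,c_s,m,\gamma)$. Consequently, \eqref{eq:hyp} implies
\[
\|f\|_\X\le2\kappa^2\,\Psi\big((2\kappa C)^{p_0}K^{\max\{p_0,s\}}\big)\|g\|_\X,\qquad(f,g)\in\F,
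\]
and, if $\X$ is a Banach function space, $\|M_\B\|_{\X'}\le CK^s$. For cubes in $\R^n$, every $s>1$, and all $p,p_0\in[1,\infty)$, none of these powers of $K$ can be lowered.
\end{theorem}

\begin{proof}
We have $\|M_{\D_i}\|_\X\le\gamma K$, and each $A_B$ is dominated by $\gamma A_Q$ for some $Q\in\bigcup_i\D_i$. Splitting sums into $m$ parts, we may assume that $\B$ is nested.

\smallskip
\emph{The case $p\ge s$.} Fix $Q_1,\dots,Q_n\in\B$ and $0\le f_1,\dots,f_n\in\X$. Number the sets so that, for $i<j$, either $Q_j\subset Q_i$ or $Q_i\cap Q_j=\emptyset$. The averages $a_j=\av{f_j}_{Q_j}$ are finite, and we may assume that they are positive. Put
\[
U=\Big(\sum_ja_j^p\one_{Q_j}\Big)^{\frac1p},\qquad V_j=\sum_{i\le j,\ Q_i\supset Q_j}a_i^p,\qquad J_j=(V_j-a_j^p,\,V_j].
\]
If $x\in Q_j$, the indices in the sum $V_j$ are exactly those $i\le j$ with $x\in Q_i$. Hence, for every $x$, the intervals $J_j$ with $Q_j\ni x$ partition $(0,U(x)^p]$.

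Let $\theta$ be uniformly distributed in $[0,1)$, and define
\[
\tau_j(\theta)=\sum_{k\in\mathbb Z}2^k\one_{J_j}\big(2^k(1+\theta)\big),\qquad g_\theta=\Big(\sum_j\tau_j(\theta)\frac{f_j^p}{a_j^p}\Big)^{\frac1p}.
\]
At most two terms of the first sum depend on $\theta$, so $g_\theta$ takes finitely many values in $\M$. Moreover, $\E\tau_j=|J_j|=a_j^p$, and so $\E g_\theta^p=\sum_jf_j^p$.

Fix $\theta$ and $x$ with $U(x)>0$. Let $k$ be the largest integer with $2^k(1+\theta)\le U(x)^p$, so that $2^k\ge U(x)^p/4$. There is $j$ with $x\in Q_j$ and $2^k(1+\theta)\in J_j$. For this $j$ we have $g_\theta\ge2^{k/p}f_j/a_j$, whence $\av{g_\theta}_{Q_j}\ge2^{k/p}$. Thus $U\le4^{1/p}M_\B g_\theta$ for every $\theta$, and \eqref{eq:conc} gives
\[
\|U\|_\X\le4^{\frac1p}K\big(\E\|g_\theta\|_\X^p\big)^{\frac1p}\le4^{\frac1p}c_sK\,\Big\|\Big(\sum_jf_j^p\Big)^{\frac1p}\Big\|_\X.
\]
This proves $R_p(\X)\le4^{1/p}c_sK$.

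\smallskip
\emph{The case $p<s$.} We use Buckley's inequality \cite{Bu},
\[
\|M_\B\|_{L^r(v)}\le C_r[v]_{A_{r,\B}}^{1/(r-1)},\qquad 1<r<\infty.
\]
Lerner's proof \cite{Le08} works for any nested basis. Indeed, with $\sigma=v^{1-r'}$ one has
\[
(M_\B f)^{r-1}\le[v]_{A_{r,\B}}\,M^v_\B\big(v^{-1}M^\sigma_\B(f/\sigma)^{r-1}\big),
\]
where the maximal operators $M_\B^v$ and $M_\B^\sigma$, taken with respect to $v\,d\mu$ and $\sigma\,d\mu$, satisfy Doob's inequality. With $r=s'$ and $v=w^{1-s'}$, Lemma~\ref{lem:R}(b) yields
\[
R_1(L^s(w))\le C_{s'}[w]_{A_{s,\B}}.
\]
Apply Theorem~\ref{thm:char}, with $p_0=s$ and $\Psi(t)=C_{s'}t$, to the pairs \eqref{eq:pairs} with $q=1$. By the previous case,
\[
R_1(\X)\le2\kappa^2C_{s'}\big(2\kappa R_s(\X)\big)^s\le CK^s.
\]
For $1<p<s$, Lemma~\ref{lem:R}(c) between $1$ and $s$ gives $R_p(\X)\le CK^{s/p}$. This proves \eqref{eq:sharp}. The two consequences follow from \eqref{eq:const} and Lemma~\ref{lem:R}(b).

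\smallskip
\emph{Sharpness.} Let $\X=L^s(\R^n,w)$ with $w(x)=|x|^{\delta-n}$ and $0<\delta<1$. This space is $s$-concave with constant $1$. Since $Mw\le C\delta^{-1}w$, the inequality $\int(Mf)^sw\le C\int f^sMw$ of \cite{FS} gives $K\le C\delta^{-1/s}$.

Let $Q_j=[-2^{-j},2^{-j}]^n$ and $f_j=\one_{Q_j\setminus Q_{j+1}}$, so that $A_{Q_j}f_j\ge\frac12\one_{Q_j}$. Since $w(Q_0)\ge c/\delta$ and $\|f_0\|_\X\le C$, the single function $f_0$ shows that $K$ and $R_p(\X)$ are at least $c\,\delta^{-1/s}$. Next use $f_0,\dots,f_{N-1}$ with $N=\lceil1/\delta\rceil$. Their $\ell^p$ sum is at most $\one_{Q_0}$, and that of their averages is at least $\frac12N^{1/p}\one_{Q_N}$. As $w(Q_N)=2^{-N\delta}w(Q_0)\ge w(Q_0)/4$, we get $R_p(\X)\ge c\,\delta^{-1/p}$. Altogether,
\[
R_p(\X)\ge c\,K^{\max\{1,\,s/p\}},\qquad\text{and }K\to\infty\text{ as }\delta\to0.
\]
By Lemma~\ref{lem:R}(b) and the last assertion of Theorem~\ref{thm:char}, the other two exponents are optimal as well.
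\end{proof}

\section{Extrapolation on modular spaces}\label{sec:modular}

In \cite[Theorem~4.1(a)]{CMM} it is assumed that $\Phi\in\Delta_2$ and that two modular maximal inequalities hold, one for $\Phi$ and one for its complementary function. The $\Delta_2$ condition already supplies the concavity needed to dispense with the second.

\begin{theorem}\label{thm:modular}
Let $\B$ be a basis, let $u,v$ be weights, and let $\Phi\in\Delta_2$ be a Young function. Assume that, for some $1\le\mathcal N<\infty$,
\begin{equation}\label{eq:modM}
\int_\Sigma\Phi\big((M_\B h)\,u\big)\,v\,d\mu\le\mathcal N\int_\Sigma\Phi(h\,u)\,v\,d\mu,\qquad h\in\M.
\end{equation}
Let $\F$ satisfy \eqref{eq:hyp}, where either
\begin{enumerate}
\item[(a)] $I_\Phi<p_0<\infty$, or
\item[(b)] $1\le p_0<\infty$ and $\B$ is a uniform Muckenhoupt basis.
\end{enumerate}
Then
\[
\int_\Sigma\Phi(f\,u)\,v\,d\mu\le C\int_\Sigma\Phi(g\,u)\,v\,d\mu,\qquad(f,g)\in\F.
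\]
\end{theorem}

\begin{proof}
We use the familiar device of encoding a modular inequality by the family of norms \eqref{eq:rho}, cf.\ \cite{BK}. Choose $I_\Phi<s<q<\infty$, with $q=p_0$ in case (a). By convexity and \eqref{eq:modM}, $\rho(M_\B h/\mathcal N)\le\rho(h)$, so $\|M_\B\|_{\X_\varepsilon}\le\mathcal N$ for every $\varepsilon>0$. Lemma~\ref{lem:Orlicz} and Proposition~\ref{prop:random} give $\sup_\varepsilon R_q(\X_\varepsilon)<\infty$.

In case (b), uniformity and \eqref{eq:Lp} bound $R_{p_0}(L^q(w))$ by a non-decreasing function of $[w]_{A_{q,\B}}$. Theorem~\ref{thm:char} at the exponent $q$, applied to the pairs that define $R_{p_0}$, then gives $\sup_\varepsilon R_{p_0}(\X_\varepsilon)<\infty$. In case (a) we know this already.

By \eqref{eq:const}, there is $C_1\ge1$, independent of $\varepsilon$, such that $\|f\|_{\X_\varepsilon}\le C_1\|g\|_{\X_\varepsilon}$ for $(f,g)\in\F$. If $\varepsilon>\rho(g)$, then $\|g\|_{\X_\varepsilon}\le1$, and so $\rho(f/C_1)\le\varepsilon$. By \eqref{eq:Phi}, $\rho(f)\le LC_1^s\varepsilon$. Letting $\varepsilon\downarrow\rho(g)$ finishes the proof.
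\end{proof}

\begin{remark}
Uniformity serves only to make the constants independent of $\varepsilon$. For an arbitrary Muckenhoupt basis, Theorem~\ref{thm:Muck} still gives the conclusion in each Luxemburg norm. We do not know whether every Muckenhoupt basis is uniform.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Multiparameter maximal operators}
Recall that if a Banach function space is $r$-convex, then its associate space is $r'$-concave \cite[Section~1.d]{LT}. Applying Theorem~\ref{thm:Muck} to $\X$ and to $\X'$ gives the following.

\begin{theorem}
Let $\B$ be a Muckenhoupt basis, for instance the rectangles in $\R^n$ with sides parallel to the axes or the Zygmund rectangles in $\R^3$. Let $\X$ be an $r$-convex and $s$-concave Banach function space, with $1<r\le s<\infty$. Then $M_\B$ is bounded on $\X$ if and only if it is bounded on $\X'$. In that case both spaces admit extrapolation from $A_{p_0,\B}$ for all $p_0\in[1,\infty)$.
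\end{theorem}

This applies to the norms $\|fu\|_{L^{p(\cdot)}}$ for any weight $u$ and any measurable exponent with $1<p_-\le p_+<\infty$. For cubes in $\R^n$ these statements are due to Lerner \cite{Le26}.

\subsection{UMD lattices}
Let $Z$ be a Banach function space over a $\sigma$-finite space $(S,\nu)$, and view $\X=L^2(\R;Z)$ as a function space over $\R\times S$. Let $\Gamma$ consist of the operators
\[
T_If(x,y)=\av{f(\cdot,y)}_I\one_I(x),
\]
where $I$ is a bounded interval with rational endpoints. The space $Z$ has the \emph{Hardy--Littlewood property} \cite{GMT} if $R_\infty(\Gamma;\X)<\infty$. By results of Bourgain \cite{Bo84} and Rubio de Francia \cite{RdF86}, $Z$ is UMD if and only if both $Z$ and $Z'$ have this property. Here too the dual hypothesis can be replaced by concavity.

\begin{theorem}
A Banach function space is UMD if and only if it has the Hardy--Littlewood property and is $s$-concave for some $s<\infty$.
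\end{theorem}

\begin{proof}
A UMD lattice has the Hardy--Littlewood property by the results just quoted. It also has finite cotype, hence finite concavity \cite[Section~1.f]{LT}.

Conversely, let $Z$ be $s$-concave with $s\ge2$. Then $Z$ is order continuous, so $\X$ is the usual Bochner space, and $\X$ is $s$-concave by Minkowski's inequality. Fix $q>s$. By Proposition~\ref{prop:random}, $R:=R_q(\Gamma;\X)<\infty$. Let $\W$ be the class of Proposition~\ref{prop:weights} with $p=q$, and let $w\in\W$. Test the bound for $T_I$ on the functions $\min\{w^{1-q'},k\}\one_{I\times Y}$, where $\nu(Y)<\infty$, and let $k\to\infty$. This shows that $[w(\cdot,y)]_{A_q}\le(2R)^q$ for a.e.\ $y$.

By the theorem of Hunt, Muckenhoupt, and Wheeden \cite{HMW} and Fubini's theorem, the Hilbert transform $H$ in the variable $x$ is bounded on $L^q(w)$, uniformly in $w\in\W$. Apply Proposition~\ref{prop:weights}(b) to the pairs $(|Hg|,|g|)$ with $g\in C_c^\infty(\R)\otimes Z$. We find that $H$ is bounded on $L^2(\R;Z)$, so $Z$ is UMD by \cite{Bo83}.
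\end{proof}

\subsection{The strong Muckenhoupt condition}
A space over $\R^n$ satisfies the \emph{strong Muckenhoupt condition} if the operators $\sum_{Q\in\mathcal P}A_Q$ are uniformly bounded as $\mathcal P$ ranges over the families of disjoint cubes. Nieraeth \cite[Section~1.3]{Ni24} asks whether this is equivalent to the boundedness of the Hardy--Littlewood maximal operator $M$ on spaces that are $r$-convex and $s$-concave with $1<r\le s<\infty$. If so, it could replace condition (e) of Theorem~\ref{thm:Muck} on such spaces. The answer is negative.

\begin{proposition}
There is a $2$-convex and $3$-concave Banach function space over $\R$ which satisfies the strong Muckenhoupt condition and on which $M$ is unbounded.
\end{proposition}

\begin{proof}
Let $S_k=\{2^k\le|x|<2^{k+1}\}$, and define
\[
\|f\|_\Y=\Big(\sum_{k\in\mathbb Z}\|f\one_{S_k}\|_{L^2}^3\Big)^{\frac13},\qquad
\|f\|_\X=\|f\one_{(-\infty,0)}\|_{L^2}+\|f\one_{(0,\infty)}\|_\Y.
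\]
The space $\X$ is $2$-convex and $3$-concave, and $\|f\|_\Y\le\|f\|_\X\le2\|f\|_{L^2}$. The elementary estimate
\[
\|\one_{S_k}M(f\one_{S_j})\|_{L^2}\le C\,2^{-|j-k|/2}\|f\one_{S_j}\|_{L^2}
\]
shows that $M$ is bounded on $\Y$.

Consider a disjoint family of intervals. Those contained in one of the two half-lines contribute a uniformly bounded operator, because $M$ is bounded on $L^2$ and on $\Y$. At most one interval $I$ remains, and it contains $0$. For it, $\|\one_I\|_\X\le2|I|^{1/2}$ and
\[
\int_I|f|\le\sum_{2^k\le|I|}2^{\frac{k+1}2}\|f\one_{S_k}\|_{L^2}\le C|I|^{\frac12}\|f\|_\X.
\]
Hence $\|A_I\|_\X\le C$, and the strong Muckenhoupt condition holds.

On the other hand, $f=\sum_{k=1}^N2^{-k/2}\one_{[2^k,2^{k+1})}$ has $\|f\|_\X=N^{1/3}$. For $1\le k\le N$ we have $Mf\ge\frac142^{-k/2}$ on $(-2^{k+1},-2^k]$, so $\|Mf\|_\X\ge\frac14N^{1/2}$.
\end{proof}

\begin{thebibliography}{99}

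\bibitem{BK} S. Bloom and R. Kerman, \emph{Weighted $L_\Phi$ integral inequalities for operators of Hardy type}, Studia Math. 110 (1994).

\bibitem{Bo83} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983).

\bibitem{Bo84} J. Bourgain, \emph{Extension of a result of Benedek, Calder\'on and Panzone}, Ark. Mat. 22 (1984).

\bibitem{BrS} W. Brannath and W. Schachermayer, \emph{A bipolar theorem for $L^0_+(\Omega,\mathcal F,\mathbb P)$}, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, Springer, 1999.

\bibitem{Bu} S. M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. 340 (1993).

\bibitem{Cao} M. Cao, \emph{Multilinear extrapolation on Banach function spaces}, arXiv:2610.35364.

\bibitem{CMM} M. Cao, J. J. Mar\'in, and J. M. Martell, \emph{Extrapolation on function and modular spaces, and applications}, Adv. Math. 406 (2022); arXiv:2101.06253.

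\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, and C. P\'erez, \emph{Weights, extrapolation and the theory of Rubio de Francia}, Birkh\"auser, 2011.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971).

\bibitem{FP} R. Fefferman and J. Pipher, \emph{Multiparameter operators and sharp weighted inequalities}, Amer. J. Math. 119 (1997).

\bibitem{GMT} J. Garc\'ia-Cuerva, R. Mac\'ias, and J. L. Torrea, \emph{The Hardy--Littlewood property of Banach lattices}, Israel J. Math. 83 (1993).

\bibitem{GR} J. Garc\'ia-Cuerva and J. L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, 1985.

\bibitem{HMW} R. Hunt, B. Muckenhoupt, and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973).

\bibitem{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012).

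\bibitem{KLW} N. J. Kalton, E. Lorist, and L. Weis, \emph{Euclidean structures and operator theory in Banach spaces}, Mem. Amer. Math. Soc. 288 (2023); arXiv:1912.09347.

\bibitem{Le08} A. K. Lerner, \emph{An elementary approach to several results on the Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem{Le26} A. K. Lerner, \emph{Dual boundedness of the maximal operator on concave Banach function spaces}, arXiv:2608.01140.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{LN} E. Lorist and Z. Nieraeth, \emph{Banach function spaces done right}, Indag. Math. 35 (2024).

\bibitem{Ni23} Z. Nieraeth, \emph{Extrapolation in general quasi-Banach function spaces}, J. Funct. Anal. 285 (2023); arXiv:2211.03458.

\bibitem{Ni24} Z. Nieraeth, \emph{The Muckenhoupt condition}, arXiv:2405.20907.

\bibitem{Pi} G. Pisier, \emph{Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations}, Math. Ann. 276 (1986).

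\bibitem{RdF84} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. 106 (1984).

\bibitem{RdF86} J. L. Rubio de Francia, \emph{Martingale and integral transforms of Banach space valued functions}, Lecture Notes in Math. 1221, Springer, 1986.

\bibitem{Ru} D. V. Rutsky, \emph{$A_1$-regularity and boundedness of Riesz transforms in Banach lattices of measurable functions}, J. Math. Sci. 229 (2018).

\bibitem{SIN} Y. Sawano, M. Izuki, and T. Noi, \emph{Vector-valued Hardy--Littlewood maximal inequalities on ball Banach function spaces}, arXiv:2608.15511.

\bibitem{YH} K. Yosida and E. Hewitt, \emph{Finitely additive measures}, Trans. Amer. Math. Soc. 72 (1952).

\end{thebibliography}

\end{document}
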